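# Generic failure of the physical vacuum condition in gas dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional isentropic Euler equations with a vacuum boundary, for $\gamma\in(1,3)$ and data of arbitrary size with monotone Riemann invariants. We construct global entropy solutions and describe their boundary for all time. Every shock reaches the boundary and makes its velocity jump, and at almost every time its outward acceleration equals the slope of the enthalpy. We then show that, contrary to the conjectured picture, a waiting boundary that starts to move need not become a physical vacuum boundary. For generic monotone data of class $C^s$ with $1\le s<\frac32+\frac1{\gamma-1}$, the boundary gains all of its speed by jumps, and the physical vacuum condition fails at almost every time. This exponent is sharp. There are also $C^\infty$ data for which the boundary waits, starts with a jump, and then moves uniformly forever. On bounded time intervals this behavior holds for an open set of data.

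## 1 Introduction

An isentropic polytropic gas in one space dimension obeys
$$\rho_t+(\rho u)_x=0,\qquad (\rho u)_t+(\rho u^2+p)_x=0, \tag{1.1}$$
where $\rho\ge0$ is the density, $u$ the velocity and $p$ the pressure. We fix $1<\gamma<3$ and normalize the pressure, the sound speed $c$ and the specific enthalpy $h$ by
$$p=\frac{\theta^2}{\gamma}\rho^\gamma,\qquad c=\theta\rho^\theta,\qquad h=\frac{c^2}{\gamma-1},\qquad \theta=\frac{\gamma-1}2 .$$
The gas occupies $\{x>b(t)\}$ and meets the vacuum at $b(t)$, where
$$\rho(t,b(t))=0,\qquad \dot b(t)=u(t,b(t)),\qquad b(0)=0. \tag{1.2}$$
The initial data $(\rho_0,u_0)$ satisfy
$$\rho_0(x)>0\ \text{ for } x>0,\qquad \rho_0(0)=u_0(0)=0. \tag{1.3}$$

Following Liu [19], the boundary is called a *physical vacuum boundary* at time $t$ if
$$0<\frac{\partial h}{\partial x}(t,b(t))<\infty . \tag{1.4}$$
Under this condition the boundary has a finite nonzero acceleration, and the problem is locally well posed for sufficiently regular data [6, 9, 12].

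Much less is known when (1.4) fails initially. For smooth data with $c_0\sim x$, the boundary stays at rest for some time [21]. Jang and Masmoudi [13] conjectured that such a boundary should later begin to move and satisfy (1.4). Jang, Liu and Masmoudi [10] constructed self-similar *waiting time solutions* that do exactly this. In [11] they proved finite-codimensional stability of these solutions up to the end of the waiting time, and asked how generic the transition is. Other special solutions with a changing boundary behavior appear in [4, 14].

These results either treat special solutions or stop at the first singularity. Global entropy solutions exist by compensated compactness [17], but, as Serre [23] points out, that method gives no information about the boundary.

Our goal is to follow the boundary for all time, through the formation of shocks, and to decide whether the transition is typical. We do this for all data whose Riemann invariants are monotone in the sense of Section 2.1. The answer is negative in two ways. Below a sharp regularity threshold, a generic boundary accelerates only by jumps (Theorem 2.3). At any level of regularity, there is an open set of data for which the waiting time ends without producing a physical vacuum (Theorem 2.4).

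The mechanism has a precedent for $\gamma=2$. Numerical and asymptotic studies of a bore on a beach [8, 16, 24] predict that the bore reaches the shoreline with nonzero velocity and then launches a thin sheet of water. Liu and Smoller [20] studied elementary waves near vacuum and showed that a vacuum region cannot be bounded by a shock. Away from vacuum, Zhang and Guo [25] and Johnson and Smoller [15] constructed large solutions made of shocks of one family and rarefactions of the other; our existence proof rests on the same wave pattern. For the porous medium equation, a general theory of waiting times, interface laws and corners is classical [2, 3, 26]. Theorem 2.2 is a counterpart of that theory for (1.1).

## 2 Concave solutions and the main results

### 2.1 Riemann invariants and monotone data

Put $\sigma=\rho^\theta=c/\theta$. The Riemann invariants are
$$z=u-\sigma,\qquad w=u+\sigma .$$
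We call $(\rho_0,u_0)$ *monotone data* if they are bounded and continuous on $[0,\infty)$, satisfy (1.3), and
$$z_0\ \text{is nonincreasing},\qquad w_0\ \text{is nondecreasing}. \tag{2.1}$$
For differentiable data, (2.1) reads $|u_0'|\le\sigma_0'$. We write $z_\infty=\inf z_0$.

A gas at rest with nondecreasing density satisfies (2.1). So do the initial profiles of [10], for which $w_0=0$; they become monotone data once they are made constant for large $x$.

### 2.2 The mass coordinate

Let $X(t,m)$ be the position of the particle that has mass $m$ to its left. Then $b(t)=X(t,0)$, $u=X_t$ and $v:=1/\rho=X_m$. The initial position $X_0$ is the inverse of $x\mapsto\int_0^x\rho_0$. Set
$$k=\frac{\gamma+1}{2(\gamma-1)}>1,\qquad N=2k+1,\qquad \lambda=\rho c .$$
Then
$$\lambda=\theta\sigma^{2k},\quad v=\sigma^{1-2k},\quad dp=\lambda\,d\sigma,\quad dv=-\lambda^{-1}d\sigma,\quad dh=v\,dp. \tag{2.2}$$

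For a smooth flow,
$$D^2X=\begin{pmatrix}-\lambda\sigma_m&u_m\\ u_m&-\lambda^{-1}\sigma_m\end{pmatrix}. \tag{2.3}$$
The monotonicity (2.1), which smooth flows transport along characteristics, is therefore equivalent to the joint concavity of $X$ in $(t,m)$. In this form it survives the formation of shocks. Let $Q=(0,\infty)^2$ and $e=pv/(\gamma-1)$.

**Definition 2.1.** A *concave solution* is a concave function $X\in C(\overline Q)$, with $u=X_t$ bounded and $v=X_m$ bounded below by a positive constant, such that
$$u_t+p_m=0,\qquad \big(\tfrac12u^2+e\big)_t+(pu)_m\le0\qquad\text{in }\mathcal D'(Q). \tag{2.4}$$
We also require that $p(t,0+)=0$ for a.e. $t$, that $X(0,\cdot)=X_0$, and that $u(t,\cdot)\to u_0\circ X_0$ weakly-$*$ as $t\to0$.

Testing (2.4) with $\varphi(t,X(t,m))$ shows that a concave solution, extended by $\rho=0$ for $x<b(t)$, is a bounded weak solution of (1.1) on the whole line and satisfies the energy inequality. The equations are invariant under adding an affine function of $t$ to $X$, and under the scaling $X\mapsto\epsilon^{-2}X(\epsilon t,\epsilon^Nm)$.

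### 2.3 Main results

The *waiting time* is $T_*=\sup\{t:b(t)=0\}$. Define
$$B(t)=\inf_{x\ge0}\big(x+tz_0(x)\big),\qquad \tau_0=\inf_{x>0}\frac{x}{|z_0(x)|}.$$

**Theorem 2.2.** *All monotone data admit a concave solution. Every concave solution has the following properties.*

1. *The conditions (1.2) hold for a.e. $t$, and $\dot b$ decreases from $0$ to $z_\infty$. Moreover $b\ge B$. If $u_0\le0$, then*
$$B(t)\le b(t)\le B(\kappa t),\qquad \tau_0\le T_*\le\tau_0/\kappa,$$
*where $\kappa\in(0,1)$ depends only on $\gamma$.*
2. *Suppose that $z(t,\cdot)$ jumps from $z^-$ to $z^+$ at an interior point. This jump persists along a curve that reaches the boundary at a finite time $\hat t$, and*
$$\dot b(\hat t+)\le z^+<z^-\le\dot b(\hat t-).$$
3. *For a.e. $t>0$,*
$$\lim_{x\downarrow b(t)}\frac{h(t,x)}{x-b(t)}=-\ddot b(t). \tag{2.5}$$
*If $b$ is affine near a time $t>0$, then $c(t,x)=O(x-b(t))$.*
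4. *If $z_0\not\equiv0$ and $z_0(x)=o(x)$ as $x\to0$, then $0<T_*<\infty$ and $\dot b(T_*+)<0$.*

In particular, when $u_0\le0$ the boundary waits if and only if $c_0(x)=O(x)$.

For $s\ge1$, let $\mathcal M^s$ be the set of monotone data that are constant on $[1,\infty)$ and have $u_0,c_0\in C^s([0,1])$. We give it the $C^s$ topology. Let $\mathcal M^s_0$ be the subset on which $u_0=0$. Both are $G_\delta$ subsets of Banach spaces, hence Baire spaces. Put
$$s_*=k+1=\frac32+\frac1{\gamma-1}.$$

**Theorem 2.3.**

1. *Let $1\le s<s_*$. Each of $\mathcal M^s$ and $\mathcal M_0^s$ contains a dense $G_\delta$ set of data for which every concave solution satisfies $0<T_*<\infty$ and*
$$\dot b(t+)=\sum_{0<t'\le t}\big(\dot b(t'+)-\dot b(t'-)\big)\qquad\text{for all }t>0 .$$
*For these solutions $\partial_xh(t,b(t))=0$, and so (1.4) fails, for a.e. $t>0$.*
2. *Let $s>s_*$. There is a nonempty open subset of $\mathcal M^s_0$ whose elements admit a concave solution without shocks, with $b\in C^1$ and $0<T_*<\infty$, such that (1.4) holds for a.e. $t$ in an interval $(T_*,T^*)$.*

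For shallow water $s_*=\frac52$, for $\gamma=\frac53$ it is $3$, and for air it is $4$.

**Theorem 2.4.** *There are $Z\ge4$ and $\delta\in(0,1)$, depending only on $\gamma$, with the following property. Let $T_1\in(1,\infty]$, and consider monotone data with $u_0\le0$ and*
$$\frac x2\le|z_0(x)|\le x\ \text{ on }[0,1],\qquad Z\le|z_0|\le2Z,\quad \operatorname{Lip}z_0\le\frac1{T_1}\ \text{ on }[1+\delta,\infty). \tag{2.6}$$
*Then every concave solution has $0<T_*\le\frac12$, and for some $\xi_*\le-Z$,*
$$b(t)=\xi_*\,(t-T_*)_+\qquad\text{for }0\le t<T_1 .$$
*In particular, (1.4) fails at every $t\in(0,T_1)\setminus\{T_*\}$.*

As far as we know, these are the first results that describe a gas–vacuum interface globally in time for a general class of large flows with shocks.

The proofs rest on two facts. First, in a concave solution $z$ is transported along backward characteristics, and the mass between two of them cannot increase. A shock therefore never releases the values of $z$ that it has absorbed, and the boundary velocity must jump over them (Section 4).

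Second, a characteristic that contributes to a continuous acceleration must focus exactly when it arrives at the boundary. We express this as the first of a chain of identities for the integrals $\int\sigma^j\,dt$ along the characteristic. These integrals are monotone in the starting point, and the chain forces almost $s_*$ derivatives on the data (Section 6).

Existence is proved in Section 3. The law (2.5) is obtained in Section 5 from a blow-up argument and a Liouville theorem. The three theorems are assembled in Section 7.

**Remark 2.5.** For $T_1=\infty$, condition (2.6) allows $C^\infty$ data with $u_0\sim-x$ and $c_0\sim x$. These may agree near $x=0$ with a smooth profile of [10], so the conjectured transition fails for smooth data of exactly the type considered there.

For $T_1<\infty$, one can choose $C^\infty$ data with $z_0'<0<w_0'$ for which all the hypotheses hold strictly, including for the slopes at $x=0$. For each $R$, the hypotheses then persist under all $C^1$-small perturbations that are supported in $[0,R]$ and vanish at $0$.

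**Remark 2.6.** We do not prove uniqueness, and we make no claim about entropy solutions that are not concave. Apart from the two existence assertions, the theorems hold for every concave solution.

## 3 Construction of concave solutions

For $0<\sigma_1<\sigma_2$, with corresponding values $p_i$ and $v_i$, put
$$H(\sigma_1,\sigma_2)=\sqrt{(p_2-p_1)(v_1-v_2)},\qquad \Lambda(\sigma_1,\sigma_2)=\sqrt{\frac{p_2-p_1}{v_1-v_2}} .$$
Set $H(\sigma,\sigma)=0$ and $\Lambda(\sigma,\sigma)=\lambda(\sigma)$. Since $\Lambda^2$ is the average of $\lambda^2$ over $[v_2,v_1]$, the function $\Lambda$ is smooth and has positive partial derivatives. By (2.2) and the Cauchy–Schwarz inequality, for $\sigma_1\le\sigma_2\le\sigma_3$,
$$\sigma_2-\sigma_1\le H(\sigma_1,\sigma_2)\le\Big(\frac{\sigma_2}{\sigma_1}\Big)^k(\sigma_2-\sigma_1),\qquad H(\sigma_1,\sigma_2)+H(\sigma_2,\sigma_3)\le H(\sigma_1,\sigma_3). \tag{3.1}$$

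Consider a discontinuity with left state $(\sigma_1,u_1)$ and right state $(\sigma_2,u_2)$, where $\sigma_1<\sigma_2$. It satisfies the Rankine–Hugoniot conditions for $v_t=u_m$, $u_t+p_m=0$ in exactly two cases:

- a *backward front*, with speed $-\Lambda$ and $u_2-u_1=-H$;
- a *forward front*, with speed $\Lambda$ and $u_2-u_1=H$.

Its energy production equals its speed times the area between the graph of the convex function $p(v)$ and its chord. Thus backward fronts are admissible shocks, while a forward front produces energy at a positive rate of at most $H\,(p_2-p_1)$.

**Lemma 3.1.** *All monotone data admit a concave solution.*

*Proof.* We use front tracking (see [7]), with rarefactions approximated by small forward fronts. Fix a small $\epsilon>0$ and let $\bar\sigma=\sup\sigma_0$.

*The approximate Riemann solver.* A *fan* from $\sigma_1$ to $\sigma_2$ consists of one forward front for each of the intervals into which $\epsilon\mathbb N$ divides $[\sigma_1,\sigma_2]$. Let $R(\sigma_1,\sigma_2)$ be the sum of $H$ over these intervals. It is a continuous function. If
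$$\sigma_l<\sigma_r,\qquad -H(\sigma_l,\sigma_r)\le u_r-u_l\le R(\sigma_l,\sigma_r), \tag{3.2}$$
then $u_r-u_l=-H(\sigma_l,\sigma')+R(\sigma',\sigma_r)$ for some $\sigma'\in[\sigma_l,\sigma_r]$. The jump is then resolved into at most one backward front and a fan.

*The approximate solutions.* For $j\ge1$ with $j\epsilon<\bar\sigma$, choose a mass $m_j$ at which $\sigma_0=j\epsilon$. Replace the data by their value at $m_j$ on $[m_j,m_{j+1})$, extending the first interval to $0$ and the last to $\infty$. By (2.1), the error in $\sigma_0$ and $u_0$ is at most $\epsilon$, and $\sigma_0^\epsilon\ge\sigma_0/2$. By (3.1), all the jumps satisfy (3.2).

As long as $\sigma$ is nondecreasing in $m$, the speeds of the forward fronts increase from left to right. A collision therefore involves some backward fronts and at most one forward front, which is the leftmost. By (3.1) the resulting jump again satisfies (3.2), and we resolve it as above. When backward fronts reach $m=0$, we replace them by a fan whose left state has $\sigma=\epsilon$.

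The number of backward fronts never increases. A forward front that meets a backward front is replaced by finitely many fronts on its right, and these never meet it again. All other collisions reduce the number of backward fronts. Hence there are finitely many collisions.

We obtain a piecewise constant weak solution with $\epsilon\le\sigma\le\bar\sigma$, in which $\sigma$ is nondecreasing in $m$. Its potential $X^\epsilon$, normalized by $X^\epsilon(0,0)=0$, is concave, because $v$ drops across every front.

*Passage to the limit.* Concavity gives $u^\epsilon\le\sup u_0$. Forward fronts have $H\le2^k(\sigma_2-\sigma_1)\le2^k\epsilon$. Summing from $m=\infty$ gives $u^\epsilon\ge\inf u_0-2^k\bar\sigma$, and the total energy production is $O(\epsilon)$ per unit time.

By dominated convergence $X^\epsilon(0,\cdot)\to X_0$. A subsequence of $X^\epsilon$ therefore converges locally uniformly in $Q$, with a.e. convergence of the gradients, to a concave function $X$ satisfying (2.4). This function is Lipschitz in $t$ and increasing in $m$, so it extends continuously to $\overline Q$. Conservation of momentum gives, in the limit,
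$$\int_0^tp(t',m)\,dt'=\int_0^m\big(u_0\circ X_0-u(t,\cdot)\big)\,dm'\qquad\text{for a.e. }(t,m).$$
Since $p$ is monotone in $m$ and $u$ is monotone in $t$, this yields the boundary and initial conditions. ∎

## 4 Characteristics and shocks

### 4.1 Basic structure

From now on $X$ is an arbitrary concave solution. Its gradient belongs to $BV_{\rm loc}(Q)$, and we use the following standard facts [1, Theorems 3.78, 3.96, 3.108]. Outside an $\mathcal H^1$-null set, each point is a point of approximate continuity or a jump point. Derivatives split into a jump part and a diffuse part, and the diffuse part obeys the classical chain rule. This splitting is inherited by almost every line $t=\text{const}$.

**Lemma 4.1.** *Up to an $\mathcal H^1$-null set, all jumps are backward fronts. The diffuse parts of the derivatives satisfy*
$$u_t=-\lambda\sigma_m,\qquad \sigma_t=-\lambda u_m,\qquad |u_m|\le\sigma_m . \tag{4.1}$$
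*Let $\sigma^\mp$ be the left and right limits, and write $\Lambda=\Lambda(\sigma^-,\sigma^+)$. Then, as measures,*
$$z_t=\Lambda z_m\le0,\qquad |\sigma_t|\le\Lambda\sigma_m . \tag{4.2}$$

*Proof.* The Rankine–Hugoniot conditions exclude jumps across the direction $t=\text{const}$ and jumps with $\sigma^-=\sigma^+$. Concavity gives $\sigma^-<\sigma^+$, and the energy inequality excludes forward fronts.

The two equalities in (4.1) follow from the chain rule. The diffuse part of $D^2X$ is thus given by (2.3), and its nonpositivity is the inequality in (4.1). Finally, (4.2) holds separately for the diffuse and the jump parts. ∎

Let $\bar\lambda=\sup\lambda$. By (4.2), each of $f=\sigma$ and $f=-z$ has a representative that is nondecreasing in $m$ for every $t\ge0$, and whose one-sided limits $f^\pm(t,m)=f(t,m\pm)$ satisfy
$$f^\pm(t',m)\le f^\pm\big(t,m+\bar\lambda|t-t'|\big). \tag{4.3}$$
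In particular $\sigma\le\sup\sigma_0$ and $z_\infty\le z\le0$, and $z^\pm$ is nonincreasing in $t$.

By (4.3), the values $f^\pm$ are also limits within cones around the $m$-direction. They therefore agree with the approximate limits used above. For the same reason, $(u^\pm,v^\pm)$ are supergradients of $X$ at every point of $Q$.

Integrating the momentum equation and using $p(t,0+)=0$, we get
$$\int_{t_1}^{t_2}p^\pm(t,m)\,dt=\int_0^m\big(u(t_1,m')-u(t_2,m')\big)\,dm' . \tag{4.4}$$
Letting $m\to0$ in $X(t_2,m)-X(t_1,m)=\int_{t_1}^{t_2}u\,dt$ gives
$$z(t,0+)=u(t,0+)=\dot b(t)\qquad\text{for a.e. }t. \tag{4.5}$$

The next lemma bounds the velocity and the sound speed of a layer of gas that remains thin.

**Lemma 4.2.** *There is $K_0=K_0(\gamma)\ge1$ with the following property. If $\ell$ is affine and $|X-\ell(t)|\le D$ on $[t_0-\tau,t_0+\tau]\times[0,m]$, then*
$$|u^+(t_0,m)-\dot\ell|+\sigma^+(t_0,m)\le K_0D/\tau .$$

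*Proof.* We may take $\ell=0$. By concavity, $|u^\pm|\le V:=4D/\tau$ for $|t-t_0|\le\tau/2$ and $m'\le m$. By (4.4) there is $t\in(t_0,t_0+\tau/2)$ with $p^+(t,m)\le4Vm/\tau$. Also $m\,v^+(t,m)\le X(t,m)-b(t)\le2D$.

Multiplying these bounds and using $pv=\theta^2\sigma^2/\gamma$, we find $\sigma^+(t,m)\le\sqrt{2\gamma}\,V/\theta$. Since $z^+(t_0,m)\ge z^+(t,m)$, we conclude that $\sigma^+(t_0,m)\le2V+\sigma^+(t,m)$. ∎

### 4.2 The level curves of $z$

For $\xi\in(z_\infty,0)$ define
$$M_\xi(t)=\inf\{m>0:z^+(t,m)<\xi\},\qquad T(\xi)=\inf\{t:M_\xi(t)=0\}.$$
By (4.2) and (4.3), $M_\xi$ is nonincreasing and $\bar\lambda$-Lipschitz, with $0<M_\xi(0)<\infty$.

The coarea formula [1, Theorem 3.40] gives, for Borel functions $\varphi\ge0$,
$$\int_Q\varphi\,d|z_m|=\int_{z_\infty}^0\int_0^{T(\xi)}\varphi(t,M_\xi(t))\,dt\,d\xi . \tag{4.6}$$
It also shows that, for a.e. $\xi$, the normal to the graph of $M_\xi$ is a.e. parallel to the measure $Dz$. By (4.2), this means
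$$\dot M_\xi(t)=-\Lambda(t,M_\xi(t))\qquad\text{for a.e. }t<T(\xi). \tag{4.7}$$

We call a level $\xi$ *regular* if (4.7) holds and $z_0$ takes the value $\xi$ at exactly one point $y(\xi)$. Almost every level is regular. We write $\sigma^\pm_\xi(t)$ and $z_\xi^\pm(t)$ for the one-sided limits at $(t,M_\xi(t))$, and set $x_\xi(t)=X(t,M_\xi(t))$.

**Lemma 4.3.** *Let $\eta<\xi$ be regular levels.*

1. *The function $M_\eta-M_\xi\ge0$ is nonincreasing. In particular, two curves that meet stay together.*
2. *We have $0<T(\xi)<\infty$ and $\dot b(T(\xi)+)\le\xi\le\dot b(T(\xi)-)$.*
3. *For every $t\in(0,T(\xi))$,*
$$\dot b(T(\xi)+)\le z_\xi^+(t)\le\xi\le z^-_\xi(t)\le\dot b(T(\xi)-). \tag{4.8}$$
*For a.e. such $t$,*
$$\dot b(T(\xi)+)+(1-\theta)\sigma_\xi^+\le\dot x_\xi\le\dot b(T(\xi)-)+(1-\theta)\sigma_\xi^- . \tag{4.9}$$

*Proof.* (1) Where $0<M_\xi<M_\eta$, equation (4.7) gives
$$-\dot M_\xi\le\lambda(\sigma_\xi^+)\le\lambda(\sigma_\eta^-)\le-\dot M_\eta .$$
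Where $M_\xi=0$, it suffices that $M_\eta$ is nonincreasing.

(2) By (4.5), we have $\dot b\ge\xi$ a.e. before $T(\xi)$ and $\dot b\le\xi$ a.e. after it. It remains to exclude $T(\xi)=\infty$. In that case $X(t,m)\ge b(t)\ge\xi t$ for all $t$, so $u^+\ge\xi$ by concavity. Choose $m$ with $z^+(0,m)<\xi$. Then $\sigma^+(t,m)\ge\xi-z^+(0,m)>0$ for all $t$. This contradicts (4.4), because $u$ is bounded.

(3) The middle inequalities in (4.8) hold by definition. Every regular level $\xi'\in(z_\xi^+(t),z_\xi^-(t))$ has $M_{\xi'}(t)=M_\xi(t)$, and hence $T(\xi')=T(\xi)$ by (1). Applying (2) to these levels and to $\xi$ gives (4.8).

Since $(u^\pm,v^\pm)$ are supergradients, $\dot x_\xi=u^\pm-\Lambda v^\pm$ a.e. Now (4.9) follows from (4.8), the bounds $\lambda(\sigma^-)\le\Lambda\le\lambda(\sigma^+)$, and the identity $u-\lambda v=z+(1-\theta)\sigma$. ∎

### 4.3 The position of the boundary

**Lemma 4.4.** *If $b$ is differentiable at $t$ and $\xi\in(\dot b(t),0)$ is regular, then*
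$$y(\xi)+t\,\dot b(t)\le b(t)\le0. \tag{4.10}$$
*Consequently $b\ge B$. If $u_0\le0$, then $b(t)\le B(\kappa t)$ with $\kappa=1/(4K_0)$.*

*Proof.* We have $T(\xi)\le t$. Before $T(\xi)$, (4.9) gives $\dot x_\xi\ge\dot b(t)$. Between $T(\xi)$ and $t$ the same bound holds because $x_\xi=b$. Integration gives (4.10).

Letting $\xi\downarrow\dot b(t)$ gives $b(t)\ge B(t)$. If $\dot b(t)=0$, then $b(t)=0\ge B(t)$. The remaining times follow by continuity.

Now let $u_0\le0$. Fix $y>0$ and $t>0$, and put $D=\kappa t|z_0(y)|$. Suppose that $b(t)>y-D$. Then $y<D$. If $m$ is the mass coordinate of $y$, we get $|X|\le D$ on $[0,t]\times[0,m]$, because $u\le0$. Lemma 4.2 with $t_0=\tau=t/2$ gives
$$|z_0(y)|\le|z^+(t/2,m)|\le2K_0\kappa|z_0(y)|=\tfrac12|z_0(y)| .$$
This is impossible, since $D>0$. ∎

## 5 The enthalpy at the boundary

In this section we prove part 3 of Theorem 2.2. We write $a(t)=-\ddot b(t)\ge0$ for the pointwise derivative of the monotone function $-\dot b$. It exists for a.e. $t$.

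### 5.1 Upper and lower bounds

**Lemma 5.1.** *Let $t_0>0$. If $a(t_0)=0$, then (2.5) holds at $t_0$. If $b$ is affine near $t_0$, then $c(t_0,x)=O(x-b(t_0))$.*

*Proof.* Let $\ell$ be the tangent line to $b$ at $t_0$. Put $D(\tau)=\max_{|t-t_0|\le\tau}(\ell-b)$ and $d=X(t_0,m)-b(t_0)$. On $[t_0-\tau,t_0+\tau]\times[0,m]$ we have $X-\ell\ge-D(\tau)$. Concavity in $t$ then gives $X-\ell\le2d+D(\tau)$. By Lemma 4.2,
$$\sigma^+(t_0,m)\le K_0\big(2d+D(\tau)\big)/\tau .$$
If $b$ is affine near $t_0$, fix a small $\tau$. If $a(t_0)=0$, then $D(\tau)=o(\tau^2)$. Taking $\tau=L\sqrt d$ gives $\limsup_{d\to0}\sigma^+/\sqrt d\le2K_0/L$ for every $L$. ∎

For $n\ge2$, let $E_n$ be the set of $t_0>0$ such that $a(t_0)>0$ and
$$\frac\tau n\le\dot b(t_0)-\dot b\big((t_0+\tau)\pm\big)\le n\tau\qquad\text{for }0<\tau\le\frac1n . \tag{5.1}$$
These sets are measurable, and their union is $\{a>0\}$.

**Lemma 5.2.** *There is $K_n=K_n(\gamma)$ such that $X(t_0,m)-b(t_0)\le K_nm^{2/N}$ for $t_0\in E_n$ and $m\le1/K_n$.*

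*Proof.* Put $\zeta=\dot b(t_0)-z$ and $\kappa_n=(1+n^{2k})^{-1}$. We first show that, at time $t_0$,
$$\sigma\ge\kappa_n\min(\zeta,n^{-2}). \tag{5.2}$$
By (4.3) it suffices to prove this at almost every time $t<t_0$.

At such a time, consider $F=\sigma-\kappa_n\zeta$ as a function of $m$. Since $\dot b(t)>\dot b(t_0)$, we have $F>0$ for small $m$. The diffuse part of $F_m$ is nonnegative by (4.1). Jumps with $\sigma^+\le n^2\sigma^-$ do not decrease $F$, by (3.1). The other jumps form a locally finite subset of $(0,\infty)$.

Consider one of these, and assume $F^-\ge0$ and $\zeta^-<n^{-2}$. If $\zeta^+\le0$, then $F^+>0$. Otherwise, (4.8) and (5.1) show that this shock reaches the boundary at a time $t_0+\tau$ with $0<\tau<1/n$, and that
$$\tau/n\le\zeta^-<\zeta^+\le n\tau .$$
Hence $\sigma^+>n^2\sigma^-\ge\kappa_nn^2\zeta^-\ge\kappa_n\zeta^+$. So $F\ge0$ until $\zeta$ reaches or jumps past $n^{-2}$. Since $\sigma$ is nondecreasing, (5.2) follows.

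Next let $d=X(t_0,m)-b(t_0)$, and suppose that $\zeta^+(t_0,m)<\tau/n$ for some $\tau\le1/n$. Choose a regular $\xi$ with
$$\zeta^+(t_0,m)<\dot b(t_0)-\xi<\tau/n .$$
Then $M_\xi(t_0)\ge m$ and $t_0<T(\xi)\le t_0+\tau$. By (4.9) and (5.1), $\dot x_\xi\ge\dot b(t_0)-n\tau$ before $T(\xi)$. Since $b$ lies below its tangent at $t_0$, we obtain $d\le x_\xi(t_0)-b(t_0)\le n\tau^2$.

Thus $\zeta^+\ge n^{-3/2}\sqrt d$ for $d\le1/n$. Together with (5.2) this bounds $\rho=\sigma^{N-2}$ below by a multiple of $d^{(N-2)/2}$. Integrating in $d$ proves the lemma. ∎

### 5.2 A Liouville theorem

**Lemma 5.3.** *Let $a>0$. Let $X$ be concave on $\mathbb R\times[0,\infty)$, with $u$ and $\sigma$ bounded on bounded sets. Assume (2.4), (4.4) and*
$$0\le X+\tfrac12at^2\le Km^{2/N}.$$
*Then $u=-at$ and $p=am$.*

*Proof.* The constant $K$ may change from line to line. Lemmas 4.1 and 4.2 are local and apply to $X$. Put $\tilde u=u+at$. Lemma 4.2 with $\tau=m^{1/N}$, and the bound $mv\le X-b$, give
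$$|\tilde u|\le Km^{1/N},\qquad K^{-1}m^{1/N}\le\sigma\le Km^{1/N}. \tag{5.3}$$

We claim that there are no shocks. Suppose that $z^+<z^-$ at some point. The curves of the levels $\xi\in(z^+,z^-)$ pass through this point and then remain in a strip where $\sigma$ is bounded. By the proof of Lemma 4.3(1), almost all of them coincide from then on. But by (5.3), $M_\xi$ first vanishes at the time $-\xi/a$, which depends on $\xi$. This is a contradiction.

The jump set is therefore $\mathcal H^1$-null, and the chain rule holds. From $\tilde u_t+p_m=a$ and $v_t=\tilde u_m$ we get
$$(\tilde uv)_t=\big(\tfrac12\tilde u^2-h\big)_m+av .$$
Regard $h$ and $v=h'$ as functions of $p$. Then $h$ is concave and $v$ is convex. Put $\bar p=am$, $\bar v=v(\bar p)$, and
$$\mathcal E=\tfrac12\tilde u^2+h(\bar p)+\bar v\,(p-\bar p)-h(p)\ge0 .$$
The last identity becomes
$$\mathcal E_m-\big(\tilde u(v-\bar v)\big)_t=-a\big(v-\bar v-v'(\bar p)(p-\bar p)\big)\le0 .$$

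By (5.3), $p$ is comparable to $\bar p$. Hence $\mathcal E$ is comparable to $\tilde u^2+\lambda^2(v-\bar v)^2$, and $\lambda$ is comparable to $m^{1-1/N}$. The function $J(m)=\int_{\mathbb R}\mathcal Ee^{-|t|}\,dt$ therefore satisfies
$$J'\le Km^{1/N-1}J,\qquad 0\le J\le Km^{2/N}.$$
The coefficient $m^{1/N-1}$ is integrable at $0$, so $J\equiv0$. ∎

### 5.3 The blow-up argument

**Lemma 5.4.** *The law (2.5) holds for a.e. $t$.*

*Proof.* By Lemma 5.1 it suffices to consider a density point $t_0\in E_n$. Put $a=a(t_0)$ and
$$X^\epsilon(t,m)=\epsilon^{-2}\big(X(t_0+\epsilon t,\epsilon^Nm)-b(t_0)-\epsilon t\,\dot b(t_0)\big).$$
We have $X^\epsilon\ge X^\epsilon(\cdot,0)$, and $X^\epsilon(t,0)\to-\frac12at^2$ locally uniformly. By Lemma 5.2, $X^\epsilon(0,m)\le K_nm^{2/N}$ for small $\epsilon$.

By concavity the functions $X^\epsilon$ are uniformly bounded on bounded sets. By Lemma 4.2, so are $u^\epsilon$ and $\sigma^\epsilon$. Every sequence $\epsilon\to0$ thus has a subsequence along which $X^\epsilon$ converges, with a.e. convergence of the gradients, to a concave function $X^0$ satisfying (2.4) and (4.4).

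For each $t$ there are $t_\epsilon\to t$ with $t_0+\epsilon t_\epsilon\in E_n$. Lemma 5.2 at these times gives $0\le X^0+\frac12at^2\le K_nm^{2/N}$. By Lemma 5.3, $X^0$ is the hydrostatic solution. Its enthalpy is $h^0=a\,(X^0+\frac12at^2)$.

The whole family therefore converges to $X^0$. By concavity, the one-sided derivatives in $m$ converge at $(0,1)$. Hence
$$\frac{h^\pm(t_0,\epsilon^N)}{X(t_0,\epsilon^N)-b(t_0)}=\frac{h^{\epsilon,\pm}(0,1)}{X^\epsilon(0,1)}\longrightarrow a .\qquad∎$$

## 6 Continuous acceleration and the regularity of the data

### 6.1 Identities along surviving characteristics

We say that a regular level $\xi$ *survives* if $b$ is differentiable at $T(\xi)$. Let $\mathcal S$ be the set of surviving levels. By Lemma 4.3(2), the distributional derivative of $-\dot b$ is the image under $T$ of Lebesgue measure on $(z_\infty,0)$. Therefore
$$\dot b\ \text{ is a pure jump function}\iff|\mathcal S|=0. \tag{6.1}$$
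By (4.8), $z$ has no jump on a surviving curve. By Lemma 4.1, the solution is then approximately continuous at a.e. point of that curve.

Let $I\subset(0,\infty)$ be an open interval on which $z_0$ is $C^1$, and put
$$Y=\{y\in I:\ z_0'(y)\ne0,\ z_0(y)\in\mathcal S\}.$$
Then $|\mathcal S\cap z_0(I)|=\int_Y|z_0'|$. For $y\in Y$, let $T_y=T(z_0(y))$, and let $\sigma_y(t)$ be the value of $\sigma$ on the curve of level $z_0(y)$. For real $j$ define
$$F_j(y)=\int_0^{T_y}\sigma_y(t)^j\,dt .$$
If $y_1<y_2$, then $T_{y_1}\le T_{y_2}$ and $\sigma_{y_1}\le\sigma_{y_2}$. Hence $F_j$ is finite and nondecreasing on $Y$ for $j\ge0$. We write $F_j'$ for its derivative along $Y$, which exists a.e.

**Lemma 6.1.** *Let $0<j\le k$ and $\beta_j=\frac\theta j-\frac\theta{2k-j}$. Then a.e. on $Y$,*
$$\theta|z_0'|\,F_{j-1}=\frac{\sigma_0^{j-1}}{2k-j}+\beta_jF_j' . \tag{6.2}$$
*In particular, $F_q<\infty$ a.e. on $Y$ for each $q>-1$.*

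Note that $\beta_k=0$. For a smooth flow, the case $j=k$ says that the solution of Lax's Riccati equation [27] blows up exactly at the time $T_y$.

*Proof.* Consider the measure
$$\nu=\frac\theta j(\sigma^j)_m-\frac1{2k-j}(\sigma^{j-2k})_t .$$
By (2.2) and (4.1), its diffuse part is
$$\theta\sigma^{j-1}(\sigma_m-u_m)=\theta\sigma^{j-1}|z_m| .$$
On a backward front $\sigma$ increases with both $m$ and $t$, so both terms of $\nu$ are positive there. Thus $\nu=\omega|z_m|$, where $\omega\ge0$ and $\omega=\theta\sigma^{j-1}$ at points of approximate continuity. Put
$$\Omega(\xi)=\int_0^{T(\xi)}\omega(t,M_\xi(t))\,dt .$$
Then $\Omega(z_0(y))=\theta F_{j-1}(y)$ for $y\in Y$.

Take $y_1<y_2$ in $Y$, with levels $\xi_i=z_0(y_i)$. For small $\epsilon>0$, apply the Gauss–Green formula to $\nu$ on
$$\{t>0,\ \max(M_{\xi_1}(t),\epsilon)<m<M_{\xi_2}(t)\}.$$
On this bounded region $\sigma$ has bounded variation and is bounded away from zero. There are three kinds of boundary term.

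- On the two level curves $\dot M=-\theta\sigma^{2k}$. The outward flux is $\beta_j\sigma^j\,dt$ on the right curve and $-\beta_j\sigma^j\,dt$ on the left one.
- On $t=0$ the flux is $(2k-j)^{-1}\sigma_0^{j-2k}\,dm=(2k-j)^{-1}\sigma_0^{j-1}\,dy$.
- On $m=\epsilon$ the flux tends to zero with $\epsilon$, because $j>0$ and $\sigma(t,0+)=0$ a.e.

No other level curve meets a surviving one in $Q$. Letting $\epsilon\to0$ and using (4.6), we obtain
$$\int_{y_1}^{y_2}\Omega(z_0(y))\,|z_0'(y)|\,dy=\frac1{2k-j}\int_{y_1}^{y_2}\sigma_0^{j-1}\,dy+\beta_j\big(F_j(y_2)-F_j(y_1)\big).$$
The right side is finite, so the integrand on the left is integrable. Dividing by $y_2-y_1$ and applying Lebesgue's differentiation theorem gives (6.2). ∎

### 6.2 Gain of regularity

**Lemma 6.2.** *Let $n\ge1$ be an integer and $\alpha\in(0,1)$, with $n+\alpha<s_*$. Suppose that $u_0,\sigma_0\in C^n(I)$ and $|\mathcal S\cap z_0(I)|>0$. Then the restriction of $z_0^{(n)}$ to some compact subset of $I$ of positive measure is $\alpha$-Hölder.*

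*Proof.* We have $|Y|>0$. On the open set $\{z_0'\ne0\}\subset I$ define
$$G_1=\frac{\sigma_0^{k-1}}{k\theta|z_0'|},\qquad G_{i+1}=\frac1{\theta|z_0'|}\Big(\frac{\sigma_0^{k-i-1}}{k+i}+\beta_{k-i}G_i'\Big)\quad(1\le i<n).$$
Here $0<k-i<k$, so $\beta_{k-i}>0$. Also $G_i\in C^{n-i}$. By Lemma 6.1 and induction,
$$F_{k-i}=G_i\quad\text{a.e. on }Y,\qquad 1\le i\le n .$$

If $n\ge2$, then $G_n=A_1z_0^{(n)}+A_2$, where $A_1,A_2\in C^1$ and $A_1\ne0$. If $n=1$, then $z_0'=-\sigma_0^{k-1}/(k\theta G_1)$. In either case it suffices to show that $F_{k-n}$ is $\alpha$-Hölder on a subset of $Y$ of positive measure.

A monotone function is differentiable a.e., so it is Lipschitz on subsets that exhaust its domain up to a null set. This settles the case $k-n\ge0$.

Otherwise $k-n=j-1$ with $\alpha<j<1$. Choose $\epsilon>0$ with $\alpha(1+\epsilon)<j$, so that
$$q=\frac{j-1-\epsilon\alpha}{1-\alpha}>-1 .$$
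For $r\ge1$ we have $1-r^{j-1}\le\min(1,\log r)\le\epsilon^{-\alpha}(r^\epsilon-1)^\alpha$. Hence, for $y_1<y_2$ in $Y$ and $t<T_{y_1}$,
$$0\le\sigma_{y_1}^{j-1}-\sigma_{y_2}^{j-1}\le\epsilon^{-\alpha}\,\sigma_{y_1}^{q(1-\alpha)}\big(\sigma_{y_2}^\epsilon-\sigma_{y_1}^\epsilon\big)^\alpha .$$
For $T_{y_1}<t<T_{y_2}$ we write $\sigma_{y_2}^{j-1}=\sigma_{y_2}^{q(1-\alpha)}(\sigma_{y_2}^\epsilon)^\alpha$. Hölder's inequality gives
$$|F_{j-1}(y_2)-F_{j-1}(y_1)|\le\epsilon^{-\alpha}\big(F_q(y_1)+F_q(y_2)\big)^{1-\alpha}\big(F_\epsilon(y_2)-F_\epsilon(y_1)\big)^\alpha .$$
By Lemma 6.1, there is a subset of $Y$ of positive measure on which $F_q$ is bounded and the monotone function $F_\epsilon$ is Lipschitz. On this subset $F_{j-1}$ is $\alpha$-Hölder. ∎

### 6.3 Solutions above the threshold

The following construction uses the classical hodograph method, as in [5], together with the Poisson formula for weak entropies [18].

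**Lemma 6.3.** *Part 2 of Theorem 2.3 holds.*

*Proof.* Let $y_*(\sigma)=\frac12(\sigma+\sigma^2)$. Take data at rest with $\sigma_0$ close in $C^s([0,1])$ to the inverse of $y_*$. Let $y:[0,\bar\sigma]\to[0,1]$ be the inverse of $\sigma_0$. Fix $s'\in(s_*,s)$. By interpolation, $y-y_*$ is small in $C^{s'}$.

*An integral equation.* Let $d\mu=\mu_0(1-r^2)^{k-1}dr$ be a probability measure on $[-1,1]$. We seek $\phi$ such that
$$\int\phi(\sigma|r|)\,d\mu(r)=\psi(\sigma):=\frac{y'(\sigma)-y'(0)}{\theta\sigma}. \tag{6.3}$$
With $S=\sigma^2$ and the Riemann–Liouville integral $I^k$, this equation reads
$$\mu_0\Gamma(k)\,I^k\big[S^{-1/2}\phi(\sqrt S)\big]=\Psi(S):=S^{k-1/2}\psi(\sqrt S).$$

Let $l=\lceil k\rceil$. The operator $I^{l-k}$ raises local Hölder regularity by $l-k$, as long as integer exponents are avoided [22, §3]. Since $s'-1>k$, it follows that $I^{l-k}\Psi$ is $C^l$ on $(0,\bar\sigma^2]$. By scaling,
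$$|\partial_S^iI^{l-k}\Psi|\le KS^{l-i-1/2}\sup_{0<R\le\bar\sigma}\|\psi(R\,\cdot)\|_{C^{s'-1}([1/2,1])}\qquad(0\le i\le l).$$
The derivatives of order $i<l$ vanish at $0$, so $I^k\partial_S^lI^{l-k}\Psi=\Psi$. This gives a solution $\phi$ of (6.3) that is continuous on $(0,\bar\sigma]$, linear in $\psi$, and bounded by a multiple of the supremum above.

For $y=y_*$ we have $\phi=\psi=1/\theta$. Since $s'>2$, the supremum for $\psi-1/\theta$ is at most $K\|y-y_*\|_{C^{s'}}$. Hence $\frac1{2\theta}\le\phi\le\frac2\theta$ on an open set of data.

*The solution.* Put $T_0=y'(0)/(2\theta\mu_0)$. Let $g$ be the even convex function with $g(0)=0$ and $g''=2T_0\delta_0+\phi(|\cdot|)$. On the closed convex set $\Delta=\{(u,v):|u|+\sigma(v)\le\bar\sigma\}$ define
$$\Phi(u,v)=\int g(u+\sigma r)\,d\mu(r).$$
Since $k>1$, $\Phi$ is $C^2$. Integration by parts gives $\Phi_{\sigma\sigma}+\frac{2k}\sigma\Phi_\sigma=\Phi_{uu}$, that is, $\Phi_{vv}=\lambda^2\Phi_{uu}$. Also $|\Phi_{uv}|<\lambda\Phi_{uu}$. So $D^2\Phi$ is positive definite. Define
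$$X(t,m)=\inf_{(u,v)\in\Delta}\big(\Phi(u,v)+ut+vm\big).$$
This function is concave and continuous on $\overline Q$. For $m>0$ the minimizer is unique, locally Lipschitz in $(t,m)$, and equal to $\nabla X$.

Where the minimizer is interior, $D^2X=-(D^2\Phi)^{-1}$, which gives $u_t+p_m=0$. Elsewhere $z=-\bar\sigma$ or $w=\bar\sigma$. The gradient of that invariant vanishes a.e. on the corresponding set, and together with $v_t=u_m$ this again gives $u_t+p_m=0$. The solution is locally Lipschitz in $Q$, so energy is conserved.

At $t=0$ the minimizer has $u=0$. By (6.3), $\Phi_{uu}=y'(\sigma)/(\theta\sigma)$ on $u=0$. Hence $\sigma$ is determined by
$$m=\lambda\Phi_\sigma=\int_0^\sigma\lambda\Phi_{uu}\,d\sigma'=\int_0^\sigma\rho\,y'\,d\sigma',$$
and $\sigma=\bar\sigma$ for larger $m$. These are the prescribed data.

Finally, $\Phi-g(u)\ge K^{-1}\sigma^2$, and $\Phi\to g(u)$ as $\sigma\to0$. It follows that $\sigma(t,0+)=0$ and
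$$b(t)=\min_{|u|\le\bar\sigma}\big(g(u)+ut\big).$$
Thus $b\in C^1$, $T_*=T_0$, and $-\ddot b=1/\phi(|\dot b|)$ on $(T_*,T^*)$, where $T^*=T_0+\int_0^{\bar\sigma}\phi$. Lemma 5.4 gives (1.4) a.e. on this interval. ∎

## 7 Proof of the main theorems

### 7.1 Proof of Theorem 2.2

Existence is Lemma 3.1. Part 1 follows from (4.5) and Lemmas 4.3(2) and 4.4. Part 2 follows from Lemma 4.3, applied to the regular levels in $(z^+,z^-)$. Part 3 consists of Lemmas 5.1 and 5.4.

In part 4 we have $\tau_0>0$ and $z_\infty<0$, so $0<T_*<\infty$ by part 1. Suppose that $\dot b(T_*+)=0$. Apply (4.10) at times $t\downarrow T_*$, with $\xi$ close to $\dot b(t)$. This produces regular levels $\xi\to0$ with $y(\xi)\le2T_*|\xi|$, which contradicts $z_0(x)=o(x)$. ∎

### 7.2 Proof of Theorem 2.3

Part 2 is Lemma 6.3. For part 1, let $n=\lfloor s\rfloor$, and choose $s-n<\alpha'<\alpha<1$ with $n+\alpha<s_*$.

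For $l\in\mathbb N$, let $\mathcal F_l$ be the set of data for which $z_0^{(n)}$ has $\alpha$-Hölder seminorm at most $l$ on some compact $E\subset[0,1]$ with $|E|\ge1/l$. This set is closed. Indeed, the compact subsets of $[0,1]$ form a compact space in the Hausdorff metric, and Lebesgue measure is upper semicontinuous on it.

Suppose that $\mathcal F_l$ has an interior point. After adding a small multiple of $x$ to $\sigma_0$, we may assume that $z_0'<0<w_0'$ on $[0,1]$. Put
$$W(x)=\tau^{n+\alpha'}\sin(x/\tau).$$
Then $W\to0$ in $C^s$ as $\tau\to0$. For small $\tau$, the data $(u_0,\sigma_0+iW)$ with $0\le i\le l$ therefore belong to $\mathcal F_l$.

Two of the $l+1$ corresponding compact sets intersect in a set $E$ with $|E|\ge l^{-3}$. On $E$, the $\alpha$-Hölder seminorm of $W^{(n)}$ is at most $2l$. So on the part of $E$ lying in any interval of length $2\pi\tau$, the function $\sin^{(n)}(x/\tau)$ oscillates by $O(\tau^{\alpha-\alpha'})$. This forces $|E|\to0$ as $\tau\to0$, a contradiction.

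The perturbations leave $u_0$ unchanged. Hence the complement of $\bigcup_l\mathcal F_l$ is a dense $G_\delta$ set in both $\mathcal M^s$ and $\mathcal M^s_0$.

For data in this set, Lemma 6.2 gives $|\mathcal S|=0$ for every concave solution. By (6.1), $\dot b$ is a pure jump function. Thus $\ddot b=0$ a.e., and (2.5) gives $\partial_xh(t,b(t))=0$ a.e. Since $z_0$ is Lipschitz and not constant, Theorem 2.2(1) gives $0<T_*<\infty$. ∎

### 7.3 Proof of Theorem 2.4

Take $Z=4/\kappa$. Since $u_0\le0\le w_0$, we have $\frac12|z_0|\le\sigma_0\le|z_0|$. By (2.6), $\frac1{2Z}\le\tau_0\le\frac2Z$, so $0<T_*\le\frac12$. Put $\xi_1=z_0(1)\ge-1$ and $\xi_2=z_0(1+\delta)\le-Z$.

*Step 1: the levels in $(\xi_2,\xi_1)$ merge into one shock.* We have $\sigma\le2Z$ and $\sigma_0(\frac12)\ge\frac18$. By (4.3), there is $t_1=t_1(\gamma)>0$ such that, for $t\le t_1$, the curves of these levels stay in $m>0$ and have $\sigma^\pm\ge\frac18$.

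Let $\eta<\xi$ be regular levels in $(\xi_2,\xi_1)$ with $\xi-\eta\ge1$. On the range $\frac18\le\sigma\le2Z$, the partial derivatives of $\Lambda$ are bounded below. Also, by (3.1) and (4.1), $|z_m|$ is bounded by a multiple of $\sigma_m$ there. For a.e. $t\le t_1$ at which the two curves are distinct, (4.7) therefore gives
$$-\frac d{dt}(M_\eta-M_\xi)\ge K^{-1}(\sigma_\eta^+-\sigma_\xi^-)\ge K^{-2}(\xi-\eta)\ge K^{-2},$$
where $K=K(\gamma)$. Initially $M_\eta-M_\xi\le(2Z)^{1/\theta}\delta$. Choose $\delta$ so that this is less than $K^{-2}t_1$. Then the two curves merge.

Hence $T$ is constant on $(\xi_2,\xi_1)$, and $\dot b$ takes no value in this interval.

*Step 2: the boundary waits for this shock.* Let $t\in(T_*,1)$ be a point of differentiability of $b$, and suppose that $\dot b(t)\ge\xi_1$. For regular $\xi\in(\dot b(t),0)$ we have $y(\xi)<1$. Then (2.6) and (4.10) give
$$|\xi|\le y(\xi)\le t\,|\dot b(t)| .$$
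Letting $\xi\downarrow\dot b(t)$ yields $t\ge1$, a contradiction. By Step 1 we conclude that $\xi_*:=\dot b(T_*+)\le\xi_2$.

*Step 3: there is no further acceleration before $T_1$.* If $T_1=\infty$, then $\xi_2=z_\infty$, and so $\dot b=z_\infty$ after $T_*$.

Let $T_1<\infty$, and suppose that $\dot b(t)<\xi_*$ at a point of differentiability $t$. Take regular levels with $\dot b(t)<\eta<\xi<\xi_*$. Both arrive at the boundary during $(T_*,t]$. After a level has arrived, set $\sigma^\pm=0$ on it; its speed then lies in $[\dot b(t),\xi_*]$ up to time $t$. Since $\sigma_\eta^+\ge\sigma_\xi^-$, (4.9) gives
$$\dot x_\eta-\dot x_\xi\ge\dot b(t)-\xi_*\qquad\text{a.e. on }(0,t).$$
As $x_\eta(t)=x_\xi(t)$, integration and (2.6) yield
$$T_1(\xi-\eta)\le y(\eta)-y(\xi)\le t\,\big(\xi_*-\dot b(t)\big).$$
Letting $\xi\uparrow\xi_*$ and $\eta\downarrow\dot b(t)$ gives $t\ge T_1$.

Thus $b(t)=\xi_*(t-T_*)_+$ on $[0,T_1)$. By Theorem 2.2(3), condition (1.4) fails at every $t\in(0,T_1)\setminus\{T_*\}$. ∎
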